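\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\QSym}{QSym}
\newcommand{\N}{\mathsf{N}}
\newcommand{\tie}{{\bowtie}}
\newcommand{\x}{\boldsymbol{x}}

\title{A Short Proof that Order Quasisymmetric Functions Distinguish Rooted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hasebe and Tsujie showed that finite rooted trees, and more generally $(\N,\tie)$-free posets, are determined by their order quasisymmetric functions.
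We give a short self-contained proof which takes place in an ordinary polynomial ring and needs no structure theory of quasisymmetric functions.
It also shows that $h+1$ variables of the strict function suffice for such posets of height $h$, whereas $h$ variables do not.
\end{abstract}

{\footnotesize \textit{2020 MSC:} 06A11; 06A07, 05E05, 05C05}

\section{Introduction}

An invariant is useful for an isomorphism problem to the extent that it separates the objects under study.
The chromatic polynomial, for instance, takes the same value on all trees of a given size.
Stanley \cite{Sta95} refined it to the \textbf{chromatic symmetric function}, which records how often each color is used in a proper coloring, and asked whether this refinement separates trees.
Hasebe and Tsujie \cite{HT} answered a counterpart of this question for posets, and their theorem is our subject.

All posets below are finite.
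Let $\mathbb{N}=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$, with the usual order.
A map $f\colon P\to Q$ of posets is a \textbf{strict homomorphism} if $f(u)<f(v)$ whenever $u<v$, and a \textbf{weak homomorphism} if $f(u)\le f(v)$ whenever $u<v$.
These maps form the sets $\Hom^{<}(P,Q)$ and $\Hom^{\le}(P,Q)$.

\begin{definition}
The \textbf{strict} and \textbf{weak order quasisymmetric functions} of $P$ are the following series in $\x=(x_1,x_2,\dots)$:
\[
\Gamma^{<}(P,\x)\coloneqq\sum_{f\in\Hom^{<}(P,\mathbb{N})}\ \prod_{v\in P}x_{f(v)},
\qquad
\Gamma^{\le}(P,\x)\coloneqq\sum_{f\in\Hom^{\le}(P,\mathbb{N})}\ \prod_{v\in P}x_{f(v)}.
\]
We write $\Gamma(P;x_1,\dots,x_n)$ for the polynomial obtained from the strict function by setting $x_i=0$ for all $i>n$.
\end{definition}

Both series belong to the theory of $P$-partitions of Stanley \cite{Sta72} and Gessel \cite{Ges}.
Neither separates all posets, as McNamara and Ward \cite{MW} showed.

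The \textbf{height} $h(P)$ is the largest number of elements in a chain of $P$.
We order a \textbf{rooted tree} by letting $u\le v$ when $u$ lies on the path from the root to $v$.
Rooted trees are examples of $(\N,\tie)$-free posets, which are defined in Section~\ref{sec:free}.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be finite rooted trees or, more generally, $(\N,\tie)$-free posets, and let $n>\max\{h(P),h(Q)\}$.
The following conditions are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\Gamma^{<}(P,\x)=\Gamma^{<}(Q,\x)$.
\item $\Gamma^{\le}(P,\x)=\Gamma^{\le}(Q,\x)$.
\item $P\cong Q$.
\item $\Gamma(P;x_1,\dots,x_n)=\Gamma(Q;x_1,\dots,x_n)$.
\end{enumerate}
\end{theorem}

The equivalence of (1), (2) and (3) is \cite[Theorems 1.3 and 5.1]{HT}.
We have not found condition (4) in the literature.
The bound on $n$ is sharp (Example~\ref{exa:sharp}).

The original proof factors $\Gamma^{<}(P,\x)$ in the ring $\QSym$ of quasisymmetric functions.
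It rests on the theorem that $\QSym$ is a free commutative algebra \cite{Haz,MR}, on an analysis of leading terms of overlapping shuffles, and on several results of \cite{MW}.
Liu and Weselcouch \cite{LW21} extended the theorem to series-parallel posets, using quasisymmetric power sums and again unique factorization in $\QSym$.
Extensions to labeled posets appear in \cite{AAM,ADM}.
Zhou \cite{Zhou} avoided factorization by a longer reconstruction procedure, which treats rooted trees only.

Two further results can be combined to give the equivalence of (1)--(3), although we have not seen this pointed out.
By \cite[Section 3.1]{LW20}, $\Gamma^{\le}(P,\x)$ determines the number of order filters with a given size and a given number of minimal elements, and hence the Tutte polynomial of $P$ defined in \cite{Gor93}.
Gordon \cite{Gor96} proved that this polynomial separates a class containing the $(\N,\tie)$-free posets (see also \cite{LWL}).
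That route passes through a second invariant, which \cite{LW20} reaches by way of the Hopf algebra of posets.

Our proof works directly with the definition.
As in \cite{HT}, and earlier in \cite{GM} for the greedoid polynomial, we factor over connected components and then delete an extremal element.
Degree one in a variable is also a familiar source of irreducibility; see \cite{AMZ} for the rooted $U$-polynomial.
The new step is to truncate at exactly $h(P)+1$ variables.
A least element of $P$ can then take only the values $1$ and $2$, so the polynomial is a sum of two products, and these are easily seen to be coprime (Lemma~\ref{lem:irred}).
The only outside tools are unique factorization in $\mathbb{Q}[x_1,\dots,x_n]$ and inclusion--exclusion.

Section~\ref{sec:basic} collects elementary properties of the order quasisymmetric functions.
Section~\ref{sec:free} treats $(\N,\tie)$-free posets and contains the key lemma.
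Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:open} lists two questions.

\section{Elementary properties of order quasisymmetric functions}\label{sec:basic}

We write $P\sqcup Q$ for the \textbf{disjoint union}, $P^{*}$ for the \textbf{dual} (the same set with the order reversed), and $[1]\oplus P'$ for the poset obtained by adding a new least element to $P'$.
The empty poset is allowed; it has height $0$ and polynomial $1$.
The polynomial $\Gamma(P;x_1,\dots,x_n)$ is homogeneous of degree $|P|$, and setting one of its variables to $0$ gives the polynomial of $P$ in the remaining variables.

\begin{proposition}\label{prop:basic}
The following hold.
\begin{enumerate}[\upshape(a)]
\item $\Gamma(P\sqcup Q;x_1,\dots,x_n)=\Gamma(P;x_1,\dots,x_n)\,\Gamma(Q;x_1,\dots,x_n)$.
\item $\Gamma(P^{*};x_1,\dots,x_n)=\Gamma(P;x_n,\dots,x_1)$.
\item $\Gamma(P;x_1,\dots,x_n)\neq0$ if and only if $n\ge h(P)$. In that case its degree in $x_1$ is the number of minimal elements of $P$.
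\item If $P=[1]\oplus P'$, then
$\Gamma(P;x_1,\dots,x_n)=x_1\Gamma(P';x_2,\dots,x_n)+\Gamma(P;x_2,\dots,x_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (a) and (b) are immediate from the definition.
For (c), a strict homomorphism $P\to[n]$ is injective on chains and can send only minimal elements to $1$.
Conversely, if $n\ge h(P)$, send each $v$ to the largest size of a chain with top $v$.
This is a strict homomorphism to $[n]$ which sends every minimal element to $1$.
For (d), either the least element is the only element sent to $1$, or no element is.
\end{proof}

The next fact is standard; see \cite{Sta72} and \cite[Proposition 3.7]{MW}.
We include the usual argument with linear extensions.
It is needed only for condition (2) of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:weak}
Each of $\Gamma^{<}(P,\x)$ and $\Gamma^{\le}(P,\x)$ determines the other.
\end{proposition}

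\begin{proof}
Both series have degree $p=|P|$, and we may assume $p\ge1$.
Name the elements $1,\dots,p$ so that $u<_{P}v$ implies $u<v$.
A \textbf{linear extension} is a listing $w_1\cdots w_p$ of $P$ in which $u$ precedes $v$ whenever $u<_{P}v$.
For $D\subseteq[p-1]$, let $b(D)$ be the number of linear extensions with $\{i\mid w_i>w_{i+1}\}=D$.

Fix a monomial $x_1^{\alpha_1}x_2^{\alpha_2}\cdots$ of degree $p$.
Cut the positions $1,\dots,p$ into consecutive blocks of lengths $\alpha_1,\alpha_2,\dots$, and let $S\subseteq[p-1]$ consist of those $i$ for which $i$ and $i+1$ lie in different blocks.
A weak homomorphism $f$ with this monomial corresponds to a linear extension with increasing blocks: list $f^{-1}(1),f^{-1}(2),\dots$, each in increasing order.
Listing each fiber in decreasing order instead matches the strict homomorphisms with the linear extensions having decreasing blocks.
Indeed, the fibers of a strict homomorphism are antichains, and so is any decreasing block of a linear extension.
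The coefficients of the monomial in $\Gamma^{\le}(P,\x)$ and $\Gamma^{<}(P,\x)$ are therefore
\[
\sum_{D\subseteq S}b(D)\qquad\text{and}\qquad\sum_{D\supseteq[p-1]\setminus S}b(D),
\]
respectively.
Every subset $S$ occurs, so by inclusion--exclusion either series determines $b$, and $b$ determines both series.
\end{proof}

\section{$(\N,\tie)$-free posets}\label{sec:free}

The poset $\N$ has four elements $a,b,c,d$, and its only relations are $a<b>c<d$.
Adding the relation $a<d$ gives the poset $\tie$.

\begin{definition}
A poset is \textbf{$(\N,\tie)$-free} if no four of its elements induce a copy of $\N$ or $\tie$.
\end{definition}

This property passes to induced subposets and, since $\N$ and $\tie$ are self-dual, to duals.
Rooted trees have it, because the elements below a vertex form a chain.
Two rooted trees which are isomorphic as posets are isomorphic as rooted trees, since the tree is the Hasse diagram and the root is the least element.

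A nonempty poset is \textbf{connected} if its comparability graph is connected.
The following is \cite[Lemma 4.4]{HT}; we give a proof for completeness.

\begin{lemma}\label{lem:extremal}
A connected $(\N,\tie)$-free poset $P$ has a least or a greatest element.
\end{lemma}

\begin{proof}
Suppose that $P$ has no greatest element, and let $b$ be maximal.
The elements $\le b$ form a proper, downward closed subset, so by connectedness there are $c<d$ with $c\le b$ and $d\not\le b$.
We may take $c$ minimal.
Note that $b$ and $d$ are incomparable.
If $a\le b$ were a second minimal element, then $a,b,c,d$ would induce $\tie$ or $\N$, according to whether $a<d$ or not.
Hence every maximal element, and so every element, lies above exactly one minimal element.
Comparable elements lie above the same one, and by connectedness all elements do.
\end{proof}

We now come to the key lemma.

\begin{lemma}\label{lem:irred}
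If $P$ is a connected $(\N,\tie)$-free poset and $n>h(P)$, then $\Gamma(P;x_1,\dots,x_n)$ is irreducible over $\mathbb{Q}$.
\end{lemma}

\begin{proof}
We use induction on $|P|$, and put $h=h(P)$.
It is enough to treat $n=h+1$.
Indeed, factors of a nonzero homogeneous polynomial are homogeneous, and setting $x_i=0$ for $i>h+1$ kills none of them, by Proposition~\ref{prop:basic}(c).
By Lemma~\ref{lem:extremal} and Proposition~\ref{prop:basic}(b), we may also assume that $P=[1]\oplus P'$, where $P'$ has height $h-1$ and may be empty.

Apply Proposition~\ref{prop:basic}(d) twice.
The term $\Gamma(P;x_3,\dots,x_{h+1})$ has only $h-1$ variables and vanishes, so
\[
\Gamma(P;x_1,\dots,x_{h+1})=x_1F+x_2G,
\]
where $F=\Gamma(P';x_2,\dots,x_{h+1})$ and $G=\Gamma(P';x_3,\dots,x_{h+1})$ are nonzero by Proposition~\ref{prop:basic}(c).
In any factorization of this polynomial, one factor is free of $x_1$ and hence divides both $F$ and $x_2G$.
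So it suffices to show that $F$ is coprime to $x_2$ and to $G$.

The first holds because $F|_{x_2=0}=G\ne0$.
For the second, Proposition~\ref{prop:basic}(a) and the induction hypothesis show that the irreducible factors of $F$ are the polynomials $\Gamma(C;x_2,\dots,x_{h+1})$, where $C$ runs over the connected components of $P'$; note that $h>h(C)$.
Each of these involves $x_2$, by Proposition~\ref{prop:basic}(c), whereas $G$ does not.
So none of them divides $G$.
\end{proof}

\begin{example}
For the rooted tree consisting of a root and $k\ge1$ leaves attached to it, the lemma says that $x_1(x_2+x_3)^k+x_2x_3^k$ is irreducible.
With one variable fewer, the polynomial is the reducible monomial $x_1x_2^k$.
\end{example}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $F\sim G$ when the polynomials $F$ and $G$ differ by a nonzero rational factor.
Allowing such factors spares us from normalizing leading coefficients.

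\begin{theorem}\label{thm:prop}
Let $P$ and $Q$ be $(\N,\tie)$-free posets of height less than $n$.
If $\Gamma(P;x_1,\dots,x_n)\sim\Gamma(Q;x_1,\dots,x_n)$, then $P\cong Q$.
\end{theorem}

\begin{proof}
We use induction on $|P|$, for all $n$ at once.
If $P$ is empty, then so is $Q$, by comparing degrees.
Otherwise, let $C$ be a connected component of $P$.
By Proposition~\ref{prop:basic}(a) and Lemma~\ref{lem:irred}, the components of $P$ and of $Q$ give factorizations of the two polynomials into irreducibles.
By unique factorization, $Q$ has a component $D$ with
\begin{equation}\label{eq:comp}
\Gamma(C;x_1,\dots,x_n)\sim\Gamma(D;x_1,\dots,x_n).
\end{equation}
Cancelling these factors and applying the induction hypothesis gives $P\setminus C\cong Q\setminus D$.

It remains to show that $C\cong D$.
By Lemma~\ref{lem:extremal} and Proposition~\ref{prop:basic}(b), after dualizing both $C$ and $D$ if necessary, we have $C=[1]\oplus C'$.
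Comparing degrees in $x_1$ in \eqref{eq:comp} shows that $D$ also has just one minimal element, so $D=[1]\oplus D'$.
By Proposition~\ref{prop:basic}(d), comparing coefficients of $x_1$ gives
\[
\Gamma(C';x_2,\dots,x_n)\sim\Gamma(D';x_2,\dots,x_n).
\]
Both $C'$ and $D'$ have height less than $n-1$, so $C'\cong D'$ by the induction hypothesis.
Hence $C\cong D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications $(3)\Rightarrow(1)\Rightarrow(4)$ are clear, and $(4)\Rightarrow(3)$ follows from Theorem~\ref{thm:prop}.
Proposition~\ref{prop:weak} gives $(1)\Leftrightarrow(2)$.
\end{proof}

\begin{remark}
For rooted trees alone, one can run both inductions within the class of rooted forests.
Every component then has a least element, so Lemma~\ref{lem:extremal} and duality are not needed.
\end{remark}

\begin{example}\label{exa:sharp}
Take two rooted trees of height $3$ whose roots have two children.
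In the first tree let each child carry two leaves, and in the second let the children carry one leaf and three leaves.
Every vertex lies on a chain of three elements, so each tree has only one strict homomorphism to $[3]$, with monomial $x_1x_2^2x_3^4$.
Adding a chain below both roots gives, for every $h\ge3$, two non-isomorphic rooted trees of height $h$ with the same polynomial in $h$ variables.
\end{example}

\section{Open problems}\label{sec:open}

Liu and Weselcouch \cite[Theorem 4.19]{LW21} showed that $\Gamma^{\le}(P,\x)$ is irreducible in $\QSym$ for every connected poset $P$.
Our proof of Lemma~\ref{lem:irred} needs a least or greatest element, and we do not know how far its bound on the number of variables extends.

\begin{problem}
Is $\Gamma(P;x_1,\dots,x_{h(P)+1})$ irreducible for every connected series-parallel (that is, $\N$-free) poset $P$?
\end{problem}

Proposition~\ref{prop:weak} does not preserve the number of variables, so condition (4) gives no bound in terms of the height for the weak function.

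\begin{problem}
How many variables of $\Gamma^{\le}(P,\x)$ are needed to distinguish rooted trees of height $h$?
\end{problem}

\end{document}
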